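\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}
\newcommand\PP{\mathbb P}
\newcommand\oo{\mathcal O}
\newcommand\G{\mathcal G}
\newcommand\V{\mathcal V}
\newcommand\K{\mathcal K}
\newcommand\Q{\mathcal Q}
\title{On the classification of Calabi--Yau threefolds in $\PP^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that Tonoli's list of smooth Calabi--Yau threefolds in $\PP^6$ is complete up to degree $16$, and in degree $17$ under a generality assumption. We also show that every degree $d\ge 12$ occurs once normal crossings and pinch points are allowed.
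\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Buchsbaum and Eisenbud \cite{BE}, Gorenstein ideals of codimension $3$ are generated by Pfaffians. Walter \cite{Wa} proved a global version. It applies to a Calabi--Yau threefold $X\subset\PP^6$, that is, a smooth complex threefold with $\omega_X\simeq\oo_X$ and $h^1(\oo_X)=0$, and gives a resolution
\begin{equation}\label{pf}
0\to\oo(-7)\to E^*(-4)\xrightarrow{\sigma}E(-3)\to\mathcal I_X\to0 .
\end{equation}
Here $E$ is a vector bundle of odd rank and $\sigma\in H^0(\bigwedge^2E(1))$. We write $X=\Pf(\sigma)$. All our threefolds are nondegenerate.

Okonek asked for a classification of these threefolds (see \cite[Problem 1.1]{KK1}). Tonoli \cite{To} found one family in each degree $12\le d\le16$ and three families in degree $17$. G.~and M.~Kapustka \cite{KK1} proved that there are no others for $d\le14$. In \cite{KK2} they described the families of degree $17$ geometrically and found that one of them has Picard number at least $2$. They also conjectured that $d\le 18$. The best bound we know in the literature is $d\le34$, due to Kanazawa \cite{Ka2}.

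The degrees $15$ and $16$ are the first in which no threefold is arithmetically Cohen--Macaulay. We solve Okonek's problem in these degrees.

\begin{thm}\label{main}
For $d=15$ and for $d=16$, the Calabi--Yau threefolds of degree $d$ in $\PP^6$ form an irreducible and unirational open subset of the Hilbert scheme.
\end{thm}

\begin{cor}\label{pic}
A Calabi--Yau threefold of degree at most $16$ in $\PP^6$ has Picard number $1$. Thus the example of \cite{KK2} with larger Picard number has the least possible degree.
\end{cor}

Suppose now that $d=17$ and that $X$ lies on no cubic. Put $V=H^0(\oo_{\PP^6}(1))$ and $M=H^1(\mathcal I_X(2))\simeq\mathbb C^3$. The kernel $R$ of $M\otimes V\to H^1(\mathcal I_X(3))$ has dimension $16$ (see Proposition \ref{res}). Consider the projection
\[\pi\colon\PP(R)\cap\bigl(\PP(M)\times\PP(V)\bigr)\to\PP(M).\]
The families $\mathcal T_k$ of Tonoli arise when $\pi$ has $k=8,9$ or $11$ fibers that are planes, the others being lines. By \cite[Section 5]{KK2}, a general member of $\mathcal T_k$ is built from $k$ points on the projectivization of the following bundle $\V_k$ on $\PP^2$.
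\[\begin{array}{|c|c|c|c|}\hline
k&8&9&11\\ \hline
\V_k&T_{\PP^2}(1)&\oo(2)\oplus\oo(3)&\oo(1)\oplus\oo(4)\\ \hline
\end{array}\]

\begin{thm}\label{17}
Let $X\subset\PP^6$ be a Calabi--Yau threefold of degree $17$ that lies on no cubic. Assume that the fibers of $\pi$ are lines, apart from finitely many planes. Then $X$ is in the closure of $\mathcal T_8$, $\mathcal T_9$ or $\mathcal T_{11}$.
\end{thm}

The failure of the construction for $k\le7$ and $k=10$ is stated in \cite{KK2} without proof. We establish it for all choices of the data. For $k\le7$ a singular point is forced by a Chern number equal to $1$.

Our last result shows that a bound on the degree cannot follow from the Gorenstein structure alone. Call a variety \emph{semi-smooth} if its singularities are analytically hypersurfaces of the form $xy=0$ or $x^2=y^2z$.

\begin{thm}\label{unb}
For every $d\ge12$ there is an integral, nondegenerate, semi-smooth threefold $X\subset\PP^6$ of degree $d$ with $\omega_X\simeq\oo_X$ and $h^1(\oo_X)=0$.
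\end{thm}

These results fall short of a full answer to Okonek's problem. We do not determine the largest degree of a smooth Calabi--Yau threefold in $\PP^6$, and we have not been able to remove the assumptions of Theorem \ref{17}.

In Section \ref{prel} we attach linear algebra data to every Calabi--Yau threefold of degree at least $15$. Theorem \ref{main} and Corollary \ref{pic} are proved in Section \ref{low}, Theorem \ref{17} in Section \ref{sec17}, and Theorem \ref{unb} in Section \ref{secunb}. Section \ref{problems} states two open problems.

\section{Preliminaries}\label{prel}
Projective spaces parametrize lines. We put $W=V^*$, so that $\PP^6=\PP(W)$, and $\mathfrak S=\operatorname{Sym}V$.

We use three facts from \cite[Theorem 1.2 and Section 2]{KK1}. A Calabi--Yau threefold $X\subset\PP^6$ is linearly normal. If $d\ge15$, it lies on no quadric. Finally,
\begin{equation}\label{euler}
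2(h^{1,1}-h^{1,2})=-d^2+49d-588 .
\end{equation}

In \cite{KK2} the Hartshorne--Rao module is assumed to be generated in its lowest degree. We first note that this is automatic. The argument follows Catanese's treatment of canonical surfaces \cite{Ca}, and the proof of skew-symmetry is that of \cite{BE}.

\begin{prop}\label{res}
Let $X\subset\PP^6$ be a Calabi--Yau threefold of degree $14+q$, with $q\ge1$. There are vector spaces $M$ and $R$ of dimensions $q$ and $3q+7$, and a surjection
\[B\colon R\otimes\oo\to M\otimes\oo(1)\]
with kernel $E$, such that $X=\Pf(\sigma)$ for some $\sigma\in H^0(\bigwedge^2E(1))$. The matrix $B$ is a presentation of the Hartshorne--Rao module of $X$.
\end{prop}
\begin{proof}
By Kodaira vanishing, $\mathcal A=\bigoplus_tH^0(\oo_X(t))$ is Cohen--Macaulay. Moreover $\operatorname{Ext}^3_{\mathfrak S}(\mathcal A,\mathfrak S(-7))\simeq\mathcal A$. Hence its minimal free resolution $F_\bullet$ has length $3$, and $F_{3-i}\simeq F_i^*(-7)$.

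By linear normality, the generators of $F_0$ other than $1$ have degree $\ge2$. As $X$ lies on no quadric, $F_1,F_2,F_3$ are generated in degrees at least $3,4,5$ respectively. By duality, $F_0,F_1,F_2$ are generated in degrees at most $2,3,4$ respectively. So
\[F_0=\mathfrak S\oplus(M\otimes\mathfrak S(-2)),\qquad F_1=R\otimes\mathfrak S(-3).\]
The dimensions of $M$ and $R$ follow from the formula $h^0(\oo_X(t))=d(t^3-t)/6+7t$ for $t=2,3$. Let $B$ be the linear block of $F_1\to F_0$. Its cokernel is the Hartshorne--Rao module. This has finite length, so $B$ is surjective on sheaves.

Lift the multiplication of $\mathcal A$ to a chain map $F_\bullet\otimes F_\bullet\to F_\bullet$, and average to make it graded commutative. Let $\lambda\colon F_3\to\mathfrak S(-7)$ represent a generator of the $\mathcal A$-module $\operatorname{Ext}^3_{\mathfrak S}(\mathcal A,\mathfrak S(-7))$. The pairing $\lambda(fg)$ defines a map from $F_\bullet$ to its dual that lifts an isomorphism, so the pairing is perfect by minimality. For $f,g\in F_2$ we have $fg=0$, whence $(\partial f)g+(\partial g)f=0$. Thus $F_1^*(-7)\simeq F_2\to F_1$ is skew-symmetric.

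After sheafification this map takes values in $E(-3)$, and so it factors through $E^*(-4)$. We get a skew-symmetric map $\sigma\colon E^*(-4)\to E(-3)$ with cokernel $\mathcal I_X$. It has corank $1$ outside $X$, so its Pfaffian complex is exact \cite{BE} and $X=\Pf(\sigma)$.
\end{proof}

Put $P=M^*$. We view $\sigma$ as a family of skew forms $A_x$ on $R^*$, linear in $x\in W$, such that $A_x$ descends to the fiber $E^*_x=R^*/B^*(P\otimes x)$.

\begin{lemm}\label{crit}
Assume that $X=\Pf(\sigma)$ is a smooth threefold and let $0\ne x\in W$. If $f,g\in\ker A_x$ are independent in $E_x^*$, then $A_y(f,g)\ne0$ for some $y\in W$.
\end{lemm}
\begin{proof}
The corank of $\sigma$ at $x$ exceeds $1$, so $x\in X$. This corank is then $3$, the minimal number of generators of $\mathcal I_{X,x}$. Near $x$, the form $\sigma$ is the orthogonal sum of a nondegenerate form and a skew $3\times3$ matrix whose entries generate $\mathcal I_X$. These entries have independent differentials. In a basis that begins with $f,g$ at $x$, one of the differentials is $y\mapsto A_y(f,g)$.
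\end{proof}

\section{Threefolds of degree $15$ and $16$}\label{low}
Let $B\colon R\otimes\oo\to M\otimes\oo(1)$ be any surjection, with $\dim M=q$ and $\dim R=3q+7$. Set
\[U=\ker(B^*\colon P\otimes W\to R^*),\qquad a=\dim\ker(R\to M\otimes V).\]
Then $\dim U=4q-7+a$ and $E=E_0\oplus\oo^a$, where $E_0^*$ is generated by $(P\otimes W)/U$. The surjectivity of $B$ means exactly that \emph{$U$ contains no tensor of rank one}.

On $\Pi=\PP(M)$ the inclusion of $U$ defines a map
\[\varphi\colon U\otimes\oo_\Pi(-1)\to W\otimes\oo_\Pi .\]
For $i=2,3$, let $\mathcal C^{(i)}$ be the $i$-th exterior power of this two-term complex, twisted by $\oo_\Pi(i-1)$. Its term in homological degree $j$ is
\[\textstyle S^jU\otimes\bigwedge^{i-j}W\otimes\oo_\Pi(i-1-j),\qquad 0\le j\le i.\]
None of these terms has higher cohomology.

\begin{lemm}\label{sections}
The spaces $H^0(E_0(1))$ and $H^0(\bigwedge^2E_0(1))$ are dual to the zeroth homology of the complexes of global sections of $\mathcal C^{(2)}$ and $\mathcal C^{(3)}$ respectively.
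\end{lemm}
\begin{proof}
A section of $\bigwedge^2E_0(1)$ gives a multilinear expression $A_x(m\otimes v,m'\otimes v')$ that vanishes for $v=x$ and for $v'=x$. It is therefore alternating in $x,v,v'$. As $A_x$ is skew, it is symmetric in $m,m'$. So it is a functional on $S^2P\otimes\bigwedge^3W$, and the remaining condition is that it kills the image of $U\otimes P\otimes\bigwedge^2W$. Likewise, a section of $E_0(1)$ is a functional on $P\otimes\bigwedge^2W$ that kills the image of $U\otimes W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for $q=1,2$ the number $h^0(\bigwedge^2E(1))$ is the same for all surjections $B$.

For $q=1$ we have $U=0$ and $a=3$. The number is $35+3\cdot21+3\cdot7=119$.

For $q=2$ we have $\Pi=\PP^1$. A nonzero element of the kernel of $\varphi$ at a point would have rank one. Hence $\varphi$ is injective on all fibers, and $\mathcal C^{(i)}$ is a resolution of $(\bigwedge^i\coker\varphi)(i-1)$. It remains a resolution after taking global sections. With $u=\dim U=a+1$, Lemma \ref{sections} gives
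\[\textstyle h^0(E_0(1))=42-7u,\qquad h^0(\bigwedge^2E_0(1))=105-42u+7\binom{u+1}2 .\]
Consequently
\[\textstyle h^0(\bigwedge^2E(1))=105-42u+7\binom{u+1}2+a(42-7u)+7\binom a2=70,\]
whatever the value of $a$. This proves the claim.

The pairs $(B,\sigma)$ therefore form a vector bundle over an open subset of $\operatorname{Hom}(R,M\otimes V)$. Let $\mathcal P$ be the open part where $\Pf(\sigma)$ is a smooth threefold. It is irreducible and rational, and it is nonempty by \cite{To}. By \eqref{pf} it carries a flat family of Calabi--Yau threefolds of degree $14+q$. By Proposition \ref{res} every such threefold occurs in this family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pic}]
For $d\le14$ there is one family in each degree \cite{KK1}, and its Picard number is $1$ (see \cite{Ka1,Ro}). Let $d=15$ or $16$.

The group $\mathrm{GL}(M)\times\mathrm{GL}(R)$ acts on $\mathcal P$ and preserves the fibers of the map to the Hilbert scheme. We check that its stabilizers are finite. An element fixing $(B,\sigma)$ is determined by the induced automorphism $g$ of $E$, and $g$ acts on $\coker\sigma$ by a scalar $\mu$. So $g-\mu$ maps $E$ to $E^*(-1)/\oo(-4)$. The resolution $0\to P\otimes\oo(-1)\to R^*\otimes\oo\to E^*\to0$ gives
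\[H^0(E^*\otimes E^*(-1))=H^1(E^*(-4))=0.\]
Thus $g=\mu$, and $\mu^2=1$ because $g$ fixes $\sigma$.

It follows that the Hilbert scheme has dimension at $X$ at most $70+119-101=88$ for $d=15$, and at most $182+70-173=79$ for $d=16$. On the other hand, this dimension is $48+h^{1,2}$. Indeed, $X$ is unobstructed by the Bogomolov--Tian--Todorov theorem, it has no vector fields, and $\oo_X(1)$ extends together with its sections to every small deformation. So $h^{1,2}\le40$ and $h^{1,2}\le31$ respectively. Now \eqref{euler} gives $h^{1,1}\le1$.
\end{proof}

\section{Threefolds of degree $17$}\label{sec17}
Let $X$ be as in Theorem \ref{17}. By \eqref{pf} we have $a=h^0(\mathcal I_X(3))=0$, so $\dim U=5$. The fiber of $\pi$ over $p\in\Pi=\PP^2$ is the projectivized annihilator of $\varphi_p(U)$. Thus $\varphi$ has rank $5$ outside a finite set, and rank $4$ on that set. We obtain
\begin{equation}\label{G}
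0\to U\otimes\oo_\Pi(-1)\xrightarrow{\varphi}W\otimes\oo_\Pi\to\G\to0,
\end{equation}
where $\G$ is torsion free of rank $2$, with $c_1=5$ and $c_2=15$. Moreover $W=H^0(\G)$, $R^*=H^0(\G(1))$, and $\G(-1)$ has no cohomology. As in \cite{KK2}, we consider the bundle $\V=\G^{\vee\vee}$. Let $k$ be the length of $\V/\G$, so that $c_2(\V)=15-k$.

\subsection{Reduction to distinct points}
\begin{lemm}\label{k}
We have $h^0(\bigwedge^2E(1))=k$. If $\V/\G$ is supported at $k$ distinct points $p_i$, then the fibers $K_i=\G\otimes\mathbb C(p_i)$ have dimension $3$, and
\begin{equation}\label{sum}
A_x(f,g)=\sum_{i=1}^k\omega_i\bigl(x(p_i),f(p_i),g(p_i)\bigr)
\end{equation}
for some $\omega_i\in\bigwedge^3K_i^*$. Here $\oo_\Pi(1)$ is trivialized at each $p_i$.
\end{lemm}
\begin{proof}
The complex $\mathcal C^{(3)}$ is exact where $\G$ is locally free. Near any other point, $\varphi$ is the sum of an isomorphism and a map $(b_1,b_2,b_3)\colon\oo\to\oo^3$. There $\mathcal C^{(3)}$ is quasi-isomorphic to the Koszul complex of the $b_j$.

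So all homology sheaves have finite support, and taking homology commutes with taking global sections. Locally, the zeroth homology sheaf is
\[\oo/(b_1,b_2,b_3)\simeq\mathcal Ext^1(\G,\oo)\simeq\mathcal Ext^2(\V/\G,\oo).\]
Its total length is $k$. If the points are distinct, it equals $\bigoplus\bigwedge^3K_i$. Both assertions now follow from Lemma \ref{sections}.
\end{proof}

\begin{lemm}\label{deform}
A deformation of the bundle $\V$ together with its quotient $\V/\G$, over the germ of a smooth curve, is induced by a deformation of $X$ in $\PP^6$.
\end{lemm}
\begin{proof}
Let $\G_t$ be the kernels of the deformed quotients. The sheaves $\G$ and $\G(1)$ have no higher cohomology. So we may identify $H^0(\G_t)$ with $W$, and the kernels $U_t$ of $P\otimes W\to H^0(\G_t(1))$ form a family of $5$-dimensional spaces.

The exactness of \eqref{G}, the inequality $\operatorname{rk}\varphi\ge4$ and the absence of tensors of rank one are open conditions. We thus get bundles $E_t$, and $h^0(\bigwedge^2E_t(1))=k$ by Lemma \ref{k}. Hence $\sigma$ extends to a family $\sigma_t$, and $\Pf(\sigma_t)$ is a smooth threefold for small $t$.
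\end{proof}

The scheme of length $k$ quotients of a vector bundle on a smooth surface is irreducible \cite{EL}. By Lemma \ref{deform}, we may therefore assume from now on that the points $p_i$ are distinct.

\subsection{At least eight points are needed}
\begin{prop}\label{eight}
We have $k\ge8$.
\end{prop}
\begin{proof}
Suppose that $k\le7$. For $k<i\le7$ put $K_i=\mathbb C^3$, and let the evaluation maps $W\to K_i$ and $R^*\to K_i$ be zero. On $\PP^6\times\prod_{i=1}^7\PP(K_i)$, let $L_i\subset K_i$ be the tautological line bundles, and let $H,h_i$ be the hyperplane classes.

The conditions $x(p_i)\in L_i$ define the zero scheme $\Gamma$ of a section of $\bigoplus(K_i/L_i)(H)$. The localized top Chern class of this section is a $6$-dimensional cycle class $\gamma$ on $\Gamma$, with image $\prod(H^2+Hh_i+h_i^2)$ in the ambient space \cite[\S14.1]{Fu}. Hence every monomial of degree $6$ in $H$ and the $h_i$ has degree $1$ on $\gamma$, provided no $h_i$ occurs with exponent greater than $2$.

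On $\Gamma$, evaluation defines a map of bundles of ranks $13$ and $14$,
\[\psi\colon E^*\to\bigoplus_{i=1}^7K_i/L_i .\]
Let $f,g$ lie in the kernel of $\psi$ at some point. Then $x(p_i)$, $f(p_i)$ and $g(p_i)$ all lie in $L_i$. By \eqref{sum}, we have $f,g\in\ker A_x$ and $A_y(f,g)=0$ for all $y$. Lemma \ref{crit} shows that $f$ and $g$ are dependent in $E_x^*$.

So the locus $\operatorname{rk}\psi\le11$ is empty. The Thom--Porteous formula \cite[Theorem 14.4]{Fu} then gives $\int_\gamma(c_3^2-c_2c_4)=0$, where
\[\sum_jc_j=c\Bigl(\bigoplus K_i/L_i-E^*\Bigr)=(1-H)^3\prod_{i=1}^7(1+h_i+h_i^2).\]
On the other hand, for $i+j=6$ the number $\int_\gamma c_ic_j$ is the coefficient of $s^it^j$ in
\[(1-t)^3(1-s)^3(1+s+t+s^2+st+t^2)^7 .\]
Before multiplication by $(1-t)^3$, the coefficients of $s^3$ and $s^2$ are respectively
\[13+70t+175t^2+224t^3+\cdots,\qquad 10+63t+210t^2+455t^3+693t^4+\cdots.\]
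Thus $\int_\gamma c_3^2=-104$ and $\int_\gamma c_2c_4=-105$. Their difference is $1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{17}}
By Proposition \ref{eight} we have $c_2(\V)\le7$.

Suppose that $\V$ is stable. The Bogomolov inequality gives $c_2(\V)=7$, so $k=8$. The only stable rank $2$ bundle on $\PP^2$ with $c_1=-1$ and $c_2=1$ is $T_{\PP^2}(-2)$ (see \cite{OSS}). Hence $\V=\V_8$.

Otherwise there is an exact sequence
\[0\to\oo(b)\to\V\to\mathcal I_Z(5-b)\to0\]
with $b\ge3$ and $Z$ finite, say of length $z$. Then $k=15-b(5-b)-z$. Since $\V$ is generically generated by its sections, $b\le5$. From $H^1(\G(-1))=0$ we get $H^1(\V(-1))=0$, and so $H^1(\mathcal I_Z(4-b))=0$. Together with $k\ge8$, this leaves
\[(b,z)=(3,0),\ (4,0),\ (3,1),\ (4,1),\ (5,0).\]

In the first two cases the sequence splits, and $\V$ is $\V_9$ or $\V_{11}$.

In the third case $k=8$ and $\operatorname{Hom}(\V,\V(-2))=0$. Thus $\operatorname{Ext}^2(\V,\V(-1))=0$, that is, $\V$ is prioritary. The stack of prioritary sheaves on $\PP^2$ with given rank and Chern classes is irreducible \cite{HL}. So $\V$ deforms to the stable bundle $\V_8$, and $X$ deforms along with it by Lemma \ref{deform}.

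We show that the last two cases do not occur. The image of $\G$ in $\mathcal I_Z(5-b)$ is globally generated and has finite colength. In these two cases it must be all of $\mathcal I_Z(5-b)$. Writing $\Delta=\{p_1,\dots,p_k\}$, we obtain
\[0\to\mathcal I_\Delta(b)\to\G\to\mathcal I_Z(5-b)\to0 .\]
Hence $W'=H^0(\mathcal I_\Delta(b))$ has dimension at least $7-2=5$, and $R'=H^0(\mathcal I_\Delta(b+1))$ has dimension at least $16-5=11$. The image of $\mathcal I_\Delta$ in each $K_i$ has dimension at most $2$. By \eqref{sum}, the space $R'$ is therefore isotropic for $A_x$ whenever $x\in W'$. For $x\neq0$ its image in the $13$-dimensional space $E_x^*$ has dimension at least $8$, so $A_x$ has rank at most $10$. Then $X$ contains $\PP(W')$, which has dimension at least $4$. This is absurd.

We have shown that $X$ is a limit of threefolds for which $\G$ is the kernel of a surjection from $\V_k$ onto $k$ distinct points, with $k\in\{8,9,11\}$. For each $k$ these surjections form an irreducible family, and by Lemma \ref{k} so do the resulting pairs $(B,\sigma)$. This is the family $\mathcal T_k$ in the form given in \cite[Section 5]{KK2}. \qed

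\section{Semi-smooth threefolds of every degree}\label{secunb}
Let $C$ be an elliptic curve and let $\K$ be a stable bundle on $C$ of rank $3$ and degree $7$. For an effective divisor $\delta$ of degree $0,1,2,3$ we have
\begin{equation}\label{h0}
h^0(\K(-\delta))=7,\ 4,\ 1,\ 0
\end{equation}
respectively. In particular, $\K$ and each $\K(-p)$ are globally generated. Take $W=H^0(\K)$ and put
\[Y=\{(x,p)\in\PP(W)\times C\mid x(p)=0\}.\]
Then $Y=\PP(\mathcal N)$, where $\mathcal N=\ker(W\otimes\oo_C\to\K)$ has rank $4$ and degree $-7$. Let $\nu\colon Y\to\PP^6$ be the projection and $H$ the pullback of the hyperplane class. We omit pullbacks from $C$ in the notation. We have
\[H^4=7,\qquad\omega_Y=\det\K\otimes\oo_Y(-4H).\]
Our threefolds will be images of quadric fibrations in $Y$.

\subsection{The double locus}
The fiber $\nu^{-1}(x)$ is the zero scheme of $x$. By \eqref{h0} it has length at most $2$. Let $\Sigma\subset\PP^6$ be the closed subscheme defined by the first Fitting ideal of $\nu_*\oo_Y$, and put $D=\nu^{-1}(\Sigma)$.

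\begin{lemm}\label{double}
The map $D\to\Sigma$ is the quotient map $C\times C\to\operatorname{Sym}^2C$. Restriction to $D$ induces an isomorphism
\[\nu_*\oo_Y/\oo_{\nu(Y)}\simeq\nu_*\oo_D/\oo_\Sigma.\]
\end{lemm}
\begin{proof}
A map $T\to\PP^6$ factors through $\Sigma$ if and only if the zero scheme of the corresponding family of sections is flat of degree $2$ over $T$. By \eqref{h0}, a relative divisor $\delta$ of degree $2$ over $T$ determines a unique map $T\to\PP^6$ whose zero scheme contains $\delta$. That zero scheme agrees with $\delta$ on fibers, so it equals $\delta$ by flatness of $\delta$. Hence $\Sigma\simeq\operatorname{Sym}^2C$, and $D$ is the universal divisor $C\times C$.

Locally, $\nu_*\oo_Y$ is generated over $\oo_{\PP^6}$ by $1$ and an element $t$, with $t^2=\alpha+\beta t$. The ideal of $\Sigma$ is generated by the coefficients $r,s$ of all relations $r+st=0$. The annihilator of the cyclic module $\nu_*\oo_Y/\oo_{\nu(Y)}$ consists of the coefficients $s$. Multiplying a relation by $t$ shows that $r+s\beta$ is also such a coefficient. So the two ideals coincide. As $\nu_*\oo_D/\oo_\Sigma$ is invertible on $\Sigma$, the assertion follows.
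\end{proof}

\begin{lemm}\label{Q}
There is a semistable bundle $\Q$ of rank $2$ on $C$, with $\det\Q=\det\K$, and a surjection $\Q(-2H)\to\mathcal I_{D|Y}$.
\end{lemm}
\begin{proof}
The fiber $D_p\subset Y_p=\PP(H^0(\K(-p)))$ is a copy of $C$. It is embedded by the kernel of $H^0(\K(-p))\otimes\oo_C\to\K(-p)$, a line bundle of degree $-4$. It is nondegenerate, because $\K(-p)^*$ has no sections. So $D_p$ is an elliptic normal quartic, the complete intersection of a pencil of quadrics. These pencils form a subbundle $\Q\subset S^2\mathcal N^*$, and the surjection follows.

By adjunction, $\oo_D\simeq\omega_D$ is the pullback of $\det\K\otimes\det\Q^{-1}$. Hence $\det\Q=\det\K$.

Up to twists by line bundles, $\mathcal N$ is the Fourier--Mukai transform of $\K$. It is therefore simple \cite{Mu}, and so semistable. Then $S^2\mathcal N^*$ is semistable of slope $7/2$. Its subbundle $\Q$ has the same slope, so it is semistable as well.
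\end{proof}

\subsection{Proof of Theorem \ref{unb}}
Let $\mathcal L$ be a line bundle of degree $d-14\ge-2$ on $C$. The bundle $\Q\otimes\mathcal L$ is semistable of slope greater than $1$, so it is globally generated. A general section $s$ vanishes nowhere, and it defines a divisor
\[\widetilde X\in|\oo_Y(2H)\otimes\mathcal L|\]
that contains $D$. This divisor is smooth outside $D$ by Bertini's theorem. The conormal bundle of $D$ in $Y$ is $\Q(-2H)|_D$ and $s$ has no zeros, so $\widetilde X$ is smooth along $D$ too. Its fibers over $C$ are quadric surfaces. Hence it is irreducible and $H^1(\oo_{\widetilde X})=H^1(\oo_C)$.

The ideal of $D$ in $\widetilde X$ is invertible. It is a quotient of the line bundle $(\Q/\mathcal L^{-1})(-2H)$, hence isomorphic to it. Therefore
\begin{equation}\label{log}
\oo_{\widetilde X}(-D)\simeq\det\K\otimes\mathcal L\otimes\oo_{\widetilde X}(-2H)\simeq\omega_{\widetilde X}.
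\end{equation}

Put $X=\nu(\widetilde X)$. The map $\nu$ is an embedding outside $D$, so $X$ is integral of degree
\[H^3\cdot\widetilde X=14+\deg\mathcal L=d.\]
A hyperplane containing $X$ would contain every $\nu(Y_p)$ and would give a nonzero section of $\K^*$. So $X$ is nondegenerate.

The isomorphism of Lemma \ref{double} is the composition of the surjections
\[\nu_*\oo_Y/\oo_{\nu(Y)}\to\nu_*\oo_{\widetilde X}/\oo_X\to\nu_*\oo_D/\oo_\Sigma,\]
so both are isomorphisms. Let $\iota$ be the involution exchanging the factors of $D=C\times C$. We obtain an exact sequence
\begin{equation}\label{glue}
0\to\oo_X\to\nu_*\oo_{\widetilde X}\to(\nu_*\oo_D)^-\to0,
\end{equation}
whose last term is the anti-invariant part. In other words, $\oo_X$ consists of the functions on $\widetilde X$ whose restriction to $D$ is $\iota$-invariant.

At the image of a pair of distinct points exchanged by $\iota$, two smooth branches are glued along a smooth divisor. This is the singularity $xy=0$. At a fixed point, choose coordinates $(u,v,y)$ on $\widetilde X$ with $D=\{y=0\}$ and $\iota(u,v)=(-u,v)$. The local ring of $X$ is then generated analytically by $v$, $y$, $x=uy$ and $z=u^2$, with the relation $x^2=y^2z$. So $X$ is semi-smooth.

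We have $\nu^*\omega_X=\omega_{\widetilde X}(D)$, and a section of this bundle descends to $X$ exactly when its residue on $D$ is anti-invariant \cite[Proposition 5.8]{Ko}. By \eqref{log} there is a nowhere vanishing section. Its residue is a holomorphic $2$-form on $C\times C$, and every such form is anti-invariant. Hence $\omega_X\simeq\oo_X$.

Finally, $H^0(\oo_D)^-=0$. The map $H^1(\oo_C)=H^1(\oo_{\widetilde X})\to H^1(\oo_D)^-$ is given, up to a constant, by $\alpha\mapsto\mathrm{pr}_1^*\alpha-\mathrm{pr}_2^*\alpha$, so it is injective. By \eqref{glue}, $h^1(\oo_X)=0$. \qed

\section{Problems}\label{problems}
The assumptions of Theorem \ref{17} are open. Any further component of smooth Calabi--Yau threefolds in degree $17$ would therefore consist entirely of threefolds that violate them.

\begin{prob}
Does every Calabi--Yau threefold of degree $17$ in $\PP^6$ deform to one that satisfies the assumptions of Theorem \ref{17}?
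\end{prob}

By Kanazawa's bound, the threefolds of Theorem \ref{unb} cannot be smoothed in $\PP^6$ when $d\ge35$.

\begin{prob}
Determine the degrees in which the threefolds of Theorem \ref{unb} are smoothable.
\end{prob}

\begin{thebibliography}{KK2}
\bibitem[BE]{BE} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).
\bibitem[Ca]{Ca} F.~Catanese, \emph{Homological algebra and algebraic surfaces}, Proc. Sympos. Pure Math. 62, Part 1, 1997.
\bibitem[EL]{EL} G.~Ellingsrud, M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).
\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[HL]{HL} A.~Hirschowitz, Y.~Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. 297 (1993).
\bibitem[Ka1]{Ka1} A.~Kanazawa, \emph{Pfaffian Calabi--Yau threefolds and mirror symmetry}, arXiv:1006.0223.
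\bibitem[Ka2]{Ka2} A.~Kanazawa, \emph{Chern bounds and tangent geometry of polarized Calabi--Yau threefolds}, arXiv:2609.17513.
\bibitem[KK1]{KK1} G.~Kapustka, M.~Kapustka, \emph{Calabi--Yau threefolds in $\PP^6$}, arXiv:1306.5628.
\bibitem[KK2]{KK2} G.~Kapustka, M.~Kapustka, \emph{Tonoli's Calabi--Yau threefolds revisited}, arXiv:1310.0774.
\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem[R\o]{Ro} E.~R\o dland, \emph{The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$}, Compositio Math. 122 (2000).
\bibitem[To]{To} F.~Tonoli, \emph{Construction of Calabi--Yau $3$-folds in $\PP^6$}, J. Algebraic Geom. 13 (2004), 209--232.
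\bibitem[Wa]{Wa} C.~Walter, \emph{Pfaffian subschemes}, J. Algebraic Geom. 5 (1996).
\end{thebibliography}
\end{document}
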